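# A short proof of convex integration at every time, without a concave distance map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutros, Markfelder and Titi proved a general convex integration theorem. It turns a subsolution of a differential inclusion into infinitely many solutions that are weakly continuous in time and satisfy the constraint at every time. We give a short, self-contained proof that uses no shifted grid, no freezing of coefficients and no semicontinuous functional. It also shows that one of their four structural hypotheses, the existence of a concave distance map, can be deleted.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, $T\in(0,\infty]$ and $r\in(1,\infty)$. Put $Q=(0,T)\times\Omega$ and write $y=(t,x)$. If $T=\infty$, then $[0,T]$ means $[0,\infty)$, and terms at $t=T$ are omitted. Let $a:\mathbb R^M\to\mathbb R^m$ and $A:\mathbb R^M\to\mathbb R^{m\times n}$ be linear, and let $f\in C([0,T]\times\overline\Omega;\mathbb R^m)$. We study the inclusion
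$$
\mathcal A\zeta:=\partial_t a(\zeta)+\operatorname{div}A(\zeta)=f,\qquad \zeta(y)\in K(y).
$$

Let $\Lambda\subset\mathbb R^M$ be a cone containing $0$. A set is *$\Lambda$-convex* if it contains the segment $[p,q]$ whenever it contains $p$ and $q$ and $p-q\in\Lambda$. The smallest $\Lambda$-convex set containing $K$ is denoted by $K^\Lambda$, and the convex hull by $\operatorname{co}K$. We assume the following.

**(H1)** The sets $K(y)\subset\mathbb R^M$, $y\in Q$, are nonempty and compact, lie in a fixed ball $\{|z|\le c\}$, and depend continuously on $y$ in the Hausdorff distance.

**(H2)** For each $\lambda\in\Lambda$ there are a vector $\eta=(\eta_t,\eta_x)\in\mathbb R^{1+n}$ with $\eta_x\ne0$ and a linear differential operator $L:C^\infty(\mathbb R^{1+n})\to C^\infty(\mathbb R^{1+n};\mathbb R^M)$, of some order $\ell$, such that
$$
\mathcal A L[g]=0,\qquad L[G(\eta\cdot y)]=\lambda\,G^{(\ell)}(\eta\cdot y)
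$$
for all $g\in C^\infty(\mathbb R^{1+n})$ and $G\in C^\infty(\mathbb R)$.

**(H3)** For each $y\in Q$, the set $U(y):=\operatorname{int}\operatorname{co}K(y)$ is contained in $K(y)^\Lambda$.

**Theorem 1.** *Assume (H1)–(H3). Let $\bar\zeta\in C_{\rm weak}([0,T];L^r(\Omega;\mathbb R^M))\cap C^1((0,T)\times\overline\Omega;\mathbb R^M)$ satisfy $\mathcal A\bar\zeta=f$ and $\bar\zeta(y)\in U(y)$ in $Q$. Call $\zeta\in C_{\rm weak}([0,T];L^r(\Omega;\mathbb R^M))\cap L^\infty(Q;\mathbb R^M)$ a solution if:*

*(a) for all $\varphi\in C_c^\infty([0,T]\times\overline\Omega;\mathbb R^m)$, with $\nu$ the outer normal,*
$$
\int_Q\big(a(\zeta)\cdot\partial_t\varphi+A(\zeta):\nabla\varphi+f\cdot\varphi\big)\,dy
=\int_0^T\!\!\int_{\partial\Omega}(A(\bar\zeta)\nu)\cdot\varphi\,dS\,dt+\Big[\int_\Omega a(\bar\zeta)\cdot\varphi\,dx\Big]_{t=0}^{t=T};
$$

*(b) $\zeta(0)=\bar\zeta(0)$, and $\zeta(T)=\bar\zeta(T)$ if $T<\infty$;*

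*(c) for every $t\in(0,T)$, $\zeta(t,x)\in K(t,x)$ for a.e. $x\in\Omega$.*

*Then $\bar\zeta$ is a limit of solutions in $C_{\rm weak}([0,T];L^r)$. In particular, if $K(y)\cap U(y)=\emptyset$ for all $y$, there are infinitely many solutions.*

### Previous results

De Lellis and Székelyhidi [DS] proved a result of this type for the incompressible Euler equations. To obtain (c) at every time, rather than almost every time, they used the convexity of the energy and a grid of cubes shifted in time. Castro, Faraco and Mengual [CFM] gave an abstract version, which assumes a "semistrongly concave" distance function. Abstract theorems with variable constraint sets, but with the constraint holding only almost everywhere in space-time, appear in [CGSW] and [M].

The main theorem of Boutros, Markfelder and Titi [BMT, §2.3] is the last assertion of Theorem 1 in the following setting.

- $K(y)=K_{\theta(y)}$, where $\theta$ is bounded and $C^1$ on $[0,T]\times\overline\Omega$. The right-hand side $f$ is linear in $\theta$ and its first derivatives.
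- The sets $K_\mu$ are compact, disjoint from $\operatorname{int}\operatorname{co}K_\mu$, and Hausdorff continuous in $\mu$ on a compact parameter set. This gives (H1).
- $\Lambda$ is the wave cone $\{\lambda: a(\lambda)\eta_t+A(\lambda)\eta_x=0\text{ for some }\eta\text{ with }\eta_x\neq0\}$, and (H2) holds.
- $\operatorname{int}K_\mu^\Lambda=\operatorname{int}\operatorname{co}K_\mu$. This gives (H3).

They make one further assumption.

**(D)** There is a continuous function $D(\mu,z)$, concave in $z$, whose zero set in $\operatorname{co}K_\mu$ is exactly $K_\mu$.

Theirs is the only earlier proof I know of in this generality. It decomposes each state into a finite laminate, with quantitative bounds on the distance to $\partial U$. It realises the laminate for frozen coefficients by an induction over unions of polytopes, and patches the pieces together on a grid with many time shifts. Finally, it finds solutions among the continuity points of semicontinuous functionals built from $D$. Several of these steps are imported from [M].

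### What is new

Theorem 1 contains the theorem of [BMT] and does not assume (D). Section 6 gives an example where (D) fails. The proof is simpler for three reasons.

1. **Balls replace the shifted grid.** Cutting off near a face $\{t=\text{const}\}$ of a cube spoils whole time slices of the cube, which is why the grid had to be shifted. A thin spherical shell is small in every time slice, so any finite cover by balls will do.
2. **Openness replaces quantitative laminates.** We add one wave at a time to the actual subsolution, working with open subsets of $Q\times\mathbb R^M$. Compactness then absorbs all pointwise errors.
3. **Projections replace concavity.** We test the constraint on finite-dimensional projections of $\zeta(t)$. This gives open dense sets directly.

Several ingredients are borrowed. Induction on the order of lamination for open relations goes back to Gromov [G] and Müller–Šverák [MS]. The third point adapts the mollification argument in [MS, proof of Theorem 3.2]; see Kirchheim [K] for its relation to Baire category. The function space, the time-uniform averaging of waves and the scheme of Theorem 5 follow [DS]. The contraction used in Lemma 2 appears in [M]. No result from these works is assumed below.

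## 2. The space of subsolutions

Fix an orthonormal basis $e_1,e_2,\dots$ of $L^2=L^2(\Omega;\mathbb R^M)$ consisting of continuous functions with compact support in $\Omega$. Let $P_l$ be the orthogonal projection onto the span of $e_1,\dots,e_l$. Put $|u|_*=\sum_l2^{-l}|\langle u,e_l\rangle|$, so that
$$
\|P_lu\|_{L^2}\le 2^l|u|_*. \tag{1}
$$

Let $\mathcal B=\{u\in L^2:|u|\le c\text{ a.e.}\}$. On $\mathcal B$, the norm $|\cdot|_*$ induces the weak-$*$ topology of $L^\infty$. This topology is compact and agrees on $\mathcal B$ with the weak topology of $L^r$. Hence $Y=C([0,T];\mathcal B)$ is complete for the metric
$$
d(\zeta,\zeta')=\sup_t|\zeta(t)-\zeta'(t)|_* .
$$
It is contained in $C_{\rm weak}([0,T];L^r)\cap L^\infty(Q)$, and convergence in $d$ is weak $L^r$ convergence, uniformly in $t$.

Define
$$
X_0=\big\{\zeta=\bar\zeta+w:\ w\in C_c^\infty(Q;\mathbb R^M),\ \mathcal Aw=0,\ \zeta(y)\in U(y)\text{ for all }y\in Q\big\}.
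$$
Then $\bar\zeta\in X_0\subset Y$; the bound $|\zeta(t)|\le c$ extends to $t=0,T$ by weak continuity. Let $X$ be the closure of $X_0$ in $Y$.

*Every $\zeta\in X$ satisfies (a) and (b).* For $\zeta\in X_0$, (b) is clear. To get (a), integrate by parts on $(t_0,t_1)\times\Omega$ and let $t_0\to0$ and $t_1\to T$, using that $\bar\zeta$ is bounded and weakly continuous. Both properties pass to limits in $d$, in the case of (a) by dominated convergence in $t$.

It remains to find elements of $X$ that satisfy (c).

## 3. Exhausting $U$ by open layers

Fix $\varepsilon>0$ and define
$$
\begin{aligned}
V_0(y)&=\{z\in U(y):\operatorname{dist}(z,K(y))<\varepsilon\},\\
V_{j+1}(y)&=\{z:\ z-s\lambda\text{ and }z+(1-s)\lambda\text{ lie in }V_j(y)\text{ for some }\lambda\in\Lambda,\ s\in(0,1)\}.
\end{aligned}
$$
Since $0\in\Lambda$ and $U(y)$ is convex, $V_j(y)\subset V_{j+1}(y)\subset U(y)$. Write $\mathcal U=\{(y,z):y\in Q,\ z\in U(y)\}$, and define $\mathcal V_j$ in the same way.

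**Lemma 2.** *The sets $\mathcal U$ and $\mathcal V_j$ are open, and $\bigcup_j\mathcal V_j=\mathcal U$.*

*Proof.* By separation, $z\in U(y)$ if and only if
$$
\min_{|e|=1}\ \max_{p\in K(y)}(p-z)\cdot e>0 .
$$
By (H1), this expression and $\operatorname{dist}(z,K(y))$ are continuous in $(y,z)$. So $\mathcal U$ and $\mathcal V_0$ are open. The set $\mathcal V_{j+1}$ is a union of intersections of two translates of $\mathcal V_j$, so it is open by induction.

Fix $y\in Q$ and $z\in U(y)$. The increasing union $V=\bigcup_jV_j(y)$ is $\Lambda$-convex by construction. Since $z$ is an interior point of $\operatorname{co}K(y)$, the homothety $\Phi(p)=z+\tau(p-z)$ maps $K(y)$ into $V_0(y)$ when $\tau<1$ is close to $1$. Thus $\Phi^{-1}(V)$ contains $K(y)$, and it is $\Lambda$-convex because $\Lambda$ is a cone. It therefore contains $K(y)^\Lambda$, and hence $z$, by (H3). So $z=\Phi(z)\in V$. ∎

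## 4. Descending one layer

For a Borel set $E\subset\mathbb R^{1+n}$ let
$$
\kappa(E)=\sup_t\,|\{x:(t,x)\in E\}| .
$$
This set function is monotone and subadditive. We need two elementary facts.

**Thin shells.** *If $B$ is an open ball in $\mathbb R^{1+n}$ and $B'\subset B$ is a concentric closed ball, then $\kappa(B\setminus B')\to0$ as the radius $R'$ of $B'$ increases to the radius $R$ of $B$.*

Indeed, the slice at time distance $\tau$ from the centre has measure proportional to $(R^2-\tau^2)_+^{n/2}-(R'^2-\tau^2)_+^{n/2}$, and $u\mapsto u_+^{n/2}$ is uniformly continuous on $(-\infty,R^2]$.

**Averaging.** *If $\eta_x\ne0$, $\phi\in C_c(\mathbb R^{1+n})$, and $g$ is a bounded $1$-periodic Borel function, then as $k\to\infty$,*
$$
\int\phi(t,x)\,g(k\eta\cdot y)\,dx\ \longrightarrow\ \int_0^1g(s)\,ds\int\phi(t,x)\,dx\qquad\text{uniformly in }t. \tag{2}
$$

Indeed, let $v=\eta_x/|\eta_x|^2$ and $s\in[0,1]$. After a translation in $x$, the left side equals $\int\phi(t,x+sv/k)\,g(k\eta\cdot y+s)\,dx$. This differs from $\int\phi(t,x)\,g(k\eta\cdot y+s)\,dx$ by $o(1)$, uniformly in $t$ and $s$. Now integrate over $s\in[0,1]$.

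**Lemma 3.** *Let $\zeta\in X_0$ and $\delta>0$. Let $C\subset Q$ be compact, with $\zeta(y)\in V_{j+1}(y)$ on $C$. Then there are $\zeta'\in X_0$ and a compact set $C'\subset C$ such that*
$$
\zeta'(y)\in V_j(y)\ \text{ on }C',\qquad \kappa(C\setminus C')<\delta,\qquad d(\zeta,\zeta')<\delta,
$$
*and $\zeta'=\zeta$ outside the $\delta$-neighbourhood of $C$.*

*Proof.* **The cover.** At each point $y\in C$ there are $\lambda\in\Lambda$ and $s\in(0,1)$ with
$$
\zeta(y)-s\lambda\in V_j(y),\qquad \zeta(y)+(1-s)\lambda\in V_j(y). \tag{3}
$$
Since $\mathcal V_j$ is open and $\zeta$ is continuous, (3) persists, with the same $\lambda$ and $s$, on an open ball in $Q$ of radius less than $\delta$ around that point. Cover $C$ by finitely many such balls $B_1,\dots,B_N$, with data $\lambda_i,s_i$. Let $\eta_i,L_i,\ell_i$ be given by (H2) for $\lambda_i$.

Choose concentric closed balls $B_i'\subset B_i$ with $\sum_i\kappa(B_i\setminus B_i')<\delta/2$. The sets
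$$
C_i=(C\cap B_i')\setminus(B_1\cup\dots\cup B_{i-1})
$$
are compact and pairwise disjoint. If $B_i$ is the first ball containing a given point of $C$, that point lies in $C_i$ or in $B_i\setminus B'_i$. Hence
$$
\kappa\Big(C\setminus\bigcup_iC_i\Big)<\delta/2. \tag{4}
$$
Choose cutoffs $\chi_i\in C_c^\infty(B_i;[0,1])$ with pairwise disjoint supports and $\chi_i=1$ on $C_i$.

**The waves.** Take the $1$-periodic function equal to $1-s_i$ on $[0,s_i)$ and to $-s_i$ on $[s_i,1)$. Mollifying it at a small scale gives a smooth $1$-periodic function $h_i$ with mean zero and values in $[-s_i,1-s_i]$, such that the open set
$$
E_i=\{\sigma\in\mathbb R:-s_i<h_i(\sigma)<1-s_i\}
$$
has measure at most $\delta/(4|\Omega|)$ per period. Taking mean-zero primitives $\ell_i$ times gives a smooth periodic $G_i$ with $G_i^{(\ell_i)}=h_i$. Put
$$
w_k=\sum_ik^{-\ell_i}L_i\big[\chi_i\,G_i(k\eta_i\cdot y)\big]\in C_c^\infty(Q;\mathbb R^M).
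$$
This function vanishes outside the supports of the $\chi_i$. By (H2) and the Leibniz rule,
$$
\mathcal Aw_k=0,\qquad w_k=\sum_i\chi_i\,h_i(k\eta_i\cdot y)\,\lambda_i+O(1/k)\quad\text{uniformly on }Q. \tag{5}
$$
We claim that for large $k$ the lemma holds with $\zeta'=\zeta+w_k$ and the compact set
$$
C'=\bigcup_i\{y\in C_i:\ k\eta_i\cdot y\notin E_i\}.
$$

**Values.** By (3) and the convexity of $U(y)$, the set
$$
\{(y,\zeta(y)+\sigma\lambda_i):\ y\in\operatorname{supp}\chi_i,\ -s_i\le\sigma\le1-s_i\}
$$
is a compact subset of the open set $\mathcal U$. Its part with $\sigma\in\{-s_i,1-s_i\}$ is a compact subset of the open set $\mathcal V_j$. Neither compact set depends on $k$. The coefficient $\chi_ih_i(k\eta_i\cdot y)$ lies in $[-s_i,1-s_i]$, and it is an endpoint of this interval on $C'\cap C_i$. So for large $k$, (5) gives $\zeta'\in X_0$ and $\zeta'(y)\in V_j(y)$ on $C'$.

**Measure.** By (2),
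$$
\limsup_{k\to\infty}\kappa\Big(\bigcup_iC_i\setminus C'\Big)
\le\limsup_{k\to\infty}\ \sup_t\sum_i\int\chi_i\,\mathbf 1_{E_i}(k\eta_i\cdot y)\,dx
\le\frac{\delta}{4|\Omega|}\sup_t\int\sum_i\chi_i\,dx\le\frac\delta4 .
$$
With (4), this gives $\kappa(C\setminus C')<\delta$ for large $k$.

**Distance.** Since each $h_i$ has mean zero, (5) and (2) show that $\langle w_k(t),e_l\rangle\to0$ uniformly in $t$, for each $l$. The $w_k$ are uniformly bounded, so $d(\zeta,\zeta+w_k)\to0$. ∎

## 5. Proof of Theorem 1

For $t\in(0,T)$ and $u\in L^2$ put
$$
F_t(u)=\Big(\int_\Omega\operatorname{dist}\big(u(x),K(t,x)\big)^2dx\Big)^{1/2}.
$$
Each $F_t$ is $1$-Lipschitz on $L^2$, and (c) says that $F_t(\zeta(t))=0$ for all $t\in(0,T)$. For a nonempty compact set $I\subset(0,T)$ and an integer $i\ge1$ let
$$
O(I,i)=\Big\{\zeta\in X:\ \sup_{t\in I}F_t\big(P_l\zeta(t)\big)<\frac1i\ \text{ for some }l\ge i\Big\}.
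$$
By (1), this set is open in $X$. Since $P_l\zeta(t)\to\zeta(t)$ in $L^2$ for each fixed $t$,
$$
\zeta\in O(\{t\},i)\text{ for all large }i\quad\Longrightarrow\quad F_t(\zeta(t))=0. \tag{6}
$$

**Lemma 4.** *For every $\zeta\in X_0$ and $\delta>0$ there is $\zeta'\in X_0\cap O(I,i)$ such that $d(\zeta,\zeta')<\delta$, and $\zeta'(t)=\zeta(t)$ whenever $\operatorname{dist}(t,I)\ge\delta$. In particular, $O(I,i)$ is dense in $X$.*

*Proof.* Choose $\varepsilon\in(0,\delta)$ with $\varepsilon^2|\Omega|+8c^2\varepsilon<i^{-2}$, and form the layers $\mathcal V_j$ for this $\varepsilon$. Choose a compact set $\Omega'\subset\Omega$ with $|\Omega\setminus\Omega'|<\varepsilon$. The graph of $\zeta$ over $C=I\times\Omega'$ is a compact subset of $\mathcal U$. By Lemma 2 it lies in $\mathcal V_J$ for some $J\ge1$.

Apply Lemma 3 $J$ times in succession, each time with tolerance $\varepsilon/J$. We obtain $\zeta'\in X_0$ and a compact set $C'\subset C$ with
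$$
\operatorname{dist}(\zeta'(y),K(y))<\varepsilon\ \text{ on }C',\qquad\kappa(C\setminus C')<\varepsilon,\qquad d(\zeta,\zeta')<\varepsilon,
$$
and $\zeta'=\zeta$ outside the $\varepsilon$-neighbourhood of $C$.

For $t\in I$, the set $\{x\in\Omega:(t,x)\notin C'\}$ has measure less than $2\varepsilon$, and on it $\operatorname{dist}(\zeta',K)\le2c$. Therefore
$$
\sup_{t\in I}F_t(\zeta'(t))^2\le\varepsilon^2|\Omega|+8c^2\varepsilon<i^{-2}.
$$
Since $\zeta'$ is bounded and continuous on $Q$, the set $\{\zeta'(t):t\in I\}$ is compact in $L^2$. So $P_l\zeta'(t)\to\zeta'(t)$ in $L^2$ uniformly for $t\in I$, and $\zeta'\in O(I,i)$. ∎

Now let $I_1\subset I_2\subset\cdots$ be compact intervals with union $(0,T)$. By Baire's theorem, $\bigcap_iO(I_i,i)$ is dense in $X$. Each of its elements satisfies (a) and (b) by Section 2, and (c) by (6). Thus the solutions are residual in $X$, and $\bar\zeta\in X$ is a limit of solutions.

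If $K(y)\cap U(y)=\emptyset$ for all $y$, then $\bar\zeta$ is not itself a solution, so the set of solutions cannot be finite. This proves Theorem 1. ∎

## 6. Two complements

### Initial data in $K$

To construct admissible solutions, [BMT, §2.5] uses a second abstract theorem, proved there under (D) and a further continuity condition on $D$. It follows from Lemma 4 without either assumption.

**Theorem 5.** *Assume (H1)–(H3), and let $\bar\zeta$ be as in Theorem 1. Let $T_0\in(0,T)$ and $\beta>0$. Then there is*
$$
\zeta\in C_{\rm weak}([0,T];L^r)\cap C^1\big(((0,T)\setminus\{T_0\})\times\overline\Omega\big)
$$
*with the following properties:*

- *$\zeta(T_0,x)\in K(T_0,x)$ for a.e. $x\in\Omega$;*
- *for $t\in(0,T)\setminus\{T_0\}$, we have $\mathcal A\zeta=f$ and $\zeta(y)\in U(y)$ in $\Omega$, and $\zeta=\bar\zeta$ on $\partial\Omega$;*
- *$\zeta(t)=\bar\zeta(t)$ for $|t-T_0|\ge\beta$.*

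*Proof.* Let $\zeta_0=\bar\zeta$ and $W_0=X$. Suppose $\zeta_{i-1}\in X_0$ lies in an open set $W_{i-1}\subset X$. By Lemma 4 there is $\zeta_i\in X_0\cap W_{i-1}\cap O(\{T_0\},i)$ that equals $\zeta_{i-1}$ for $|t-T_0|\ge\beta/i$. Let $W_i$ be an open ball of $X$ around $\zeta_i$, of radius less than $1/i$, whose closure lies in $W_{i-1}\cap O(\{T_0\},i)$.

The $\zeta_i$ converge to some $\zeta\in\bigcap_iO(\{T_0\},i)$, and (6) gives the first property. For $|t-T_0|\ge\beta/i$, the limit $\zeta$ agrees with $\zeta_{i-1}\in X_0$. This gives the regularity and the other two properties. ∎

### An example where (D) fails

Take $n=M=3$, $\mathcal A\zeta=\operatorname{div}\zeta$, $f=0$ and $\Lambda=\mathbb R^3$. Then (H3) is automatic. For (H2), choose a unit vector $\eta_x\perp\lambda$ and put $\eta_t=0$ and $L[g]=\nabla_x g\times(\lambda\times\eta_x)$. Let
$$
K=\{z:z_1^2+z_2^2=1,\ z_3=0\}\cup\{(1,0,1),(1,0,-1)\}.
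$$
Then $0\in U$. Also $K\cap U=\emptyset$, because $K$ lies on the boundary of a convex cylinder. So Theorem 1, with $\bar\zeta=0$, gives infinitely many solutions.

A concave function that vanishes at $(1,0,-1)$, $(1,0,0)$ and $(1,0,1)$ must also vanish at $(1,0,\tfrac12)\in\operatorname{co}K\setminus K$. Hence this $K$ admits no distance map as in (D).
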